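\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thrmA}{Theorem A}
\newtheorem*{thrmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\let\ge=\geqslant
\let\le=\leqslant
\newcommand\op{\mathbin{\triangleright}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sph{\mathbb{S}}
\newcommand\B{\mathcal{B}}
\newcommand\NN{\mathcal{N}}
\newcommand\sq{\operatorname{sq}}
\newcommand\sh{\operatorname{sh}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\id{\mathrm{id}}
\newcommand\xx{\vec x}

\begin{document}

\title{Cocycles and rack spaces for all monogenerated shelves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type of the rack space of every left-selfdistributive structure with one generator, finite or infinite: it is either a circle or the loop space of the $2$-sphere. This describes the cocycles of all degrees, and extends results of Dehornoy and Lebed on Laver tables and of Lebed on finite structures. The main tool is a comparison with the enveloping rack, which we show can fail with two generators. We also prove that free selfdistributive structures of any rank have no rack homology above degree one.
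\end{abstract}

\maketitle

A \emph{shelf} is a nonempty set with a binary operation satisfying
\begin{equation}
\tag{$LD$}\label{E:LD}
x \op (y \op z) = (x \op y) \op (x \op z).
\end{equation}
It is a \emph{rack} if the left translations $y \mapsto x \op y$ are bijective. Fenn, Rourke, and Sanderson~\cite{FRS95} defined a cubical complex~$\B S$, the \emph{rack space}, whose cohomology is the rack cohomology of~$S$. Its $2$- and $3$-cocycles give invariants of positive braids, see~\cite{CJKLS,DL}. Shelves with one generator, called \emph{monogenerated}, form a large class. It contains the Laver tables~$A_n$~\cite{Lav}, and also the free shelf of rank one, which underlies the ordering of braids~\cite{Deh94,Deh00}.

Dehornoy and Lebed~\cite{DL} showed that the $2$- and $3$-cocycles of~$A_n$ are spanned by the constant cocycle and explicit coboundaries, with values in $\{0,1\}$ and $\{0,\pm1\}$ respectively. Lebed~\cite{Leb} then proved $H^k(S;\Lambda) \cong \Lambda$ for all~$k$, all abelian groups~$\Lambda$, and all \emph{finite} monogenerated shelves~$S$, and she described the coboundaries of~$A_n$ in every degree. Her methods use a projector or a retraction built from left translations, and the free shelf has neither. Beyond the finite case, the homology of permutation racks is computed in~\cite{LS}, and the rack spaces of trivial racks and of free racks are identified in~\cite{FRS07}. Loop space models for connected quandles are developed in~\cite{Cla,Nos}. To our knowledge, the cohomology of a general monogenerated shelf, or even of the free one, had not been determined.

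Here we remove the finiteness assumption, and we obtain the homotopy type along with the cohomology. We write $Z^k$ and~$B^k$ for the groups of cocycles and of coboundaries.

\begin{thrmA}
Let $S$ be a shelf, finite or not, generated by one element~$g$. Put $g_0 = g$ and $g_{j+1} = g \op g_j$, and let $\Lambda$ be an abelian group.

{\rm(i)} If the elements~$g_j$ are pairwise distinct, then $\B S$ is homotopy equivalent to the circle~$\Sph^1$. In particular, $Z^k(S;\Lambda) = B^k(S;\Lambda)$ holds for $k \ge 2$.

{\rm(ii)} Otherwise, $\B S$ is homotopy equivalent to~$\Omega\Sph^2$. If $m$ is the eventual period of the sequence~$(g_j)$, there is a unique map $h : S \to \Z/m\Z$ satisfying $h(g) = 0$ and $h(x \op y) = h(y) + 1$, and, for every~$k$, we have
$$Z^k(S;\Lambda) = B^k(S;\Lambda) \oplus \Lambda\chi_k, \qquad
\chi_k(x_1,\dots,x_k) = \begin{cases} 1 & \text{if $h(x_i) = 0$ for all even~$i$},\\ 0 & \text{otherwise}.\end{cases}$$

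{\rm(iii)} For $S = A_n$, we have $m = 1$. For every $k \ge 1$, the group $Z^k(A_n;\Z)$ has a basis made of the constant cocycle and of explicit $\{0,\pm1\}$-valued coboundaries. It has a $\{0,1\}$-valued basis if and only if $n = 0$ or $k \le 2$.
\end{thrmA}

Points (i) and~(ii) also determine the (co)homology with arbitrary local coefficients, which goes beyond~\cite{Leb} even when $S$ is finite. In~(iii), the rank is known from~\cite{Leb}, and our concern is with the values.

Every shelf~$S$ has a universal homomorphism $\rho : S \to R_S$ to a rack, its \emph{enveloping rack}. We prove Theorem~A by showing that $\rho$ preserves the homotopy type of the rack space. One naturally asks whether this is true for every shelf. The next result gives a sufficient condition, and shows that the answer is negative.

\begin{thrmB}
{\rm(i)} If $S$ is a near-rack (Definition~\ref{D:Near}), then $\B S \to \B R_S$ is a homotopy equivalence. This applies to all monogenerated shelves, all finite shelves, and all shelves obeying $(x \op x) \op y = x \op y$.

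{\rm(ii)} The free shelf~$F$ on a nonempty set~$X$ satisfies $H_1(F;\Z) \cong \Z X$ and $H_k(F;\Z) = 0$ for $k \ge 2$, as does the free rack on~$X$.

{\rm(iii)} There is a shelf~$S$ with two generators such that $H_2(S;\Z) \to H_2(R_S;\Z)$ is not injective.
\end{thrmB}

For finite shelves and constant coefficients, (i) amounts to Lebed's reduction to a rack retract~\cite{Leb}. In the infinite case, left translations no longer suffice. We use in addition the squaring map $x \mapsto x \op x$, which commutes with them and acts trivially on suitable homology groups.

Section~\ref{S:Shelves} describes the enveloping rack of a near-rack, and Section~\ref{S:Basics} sets up rack homology with coefficients. Theorem~B(i) is proved in Section~\ref{S:Comparison}. Points (i) and~(ii) of Theorem~A are deduced in Section~\ref{S:Mono}, and Point~(iii) in Section~\ref{S:Laver}. Section~\ref{S:Several} deals with several generators and completes the proof of Theorem~B.

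\section{Shelves and their enveloping racks}
\label{S:Shelves}

For a shelf~$S$, let $M = M_S$ be the monoid and $G = G_S$ the group presented by
$$\langle\, S \mid ab = (a \op b)\,a \text{ for } a, b \in S \,\rangle.$$
Elements~$u$ of~$M$ have a well-defined length~$|u|$. By~\eqref{E:LD}, the left translations extend to an action of~$M$ on~$S$ by endomorphisms, which we write $u \op b$. Induction on~$|u|$ gives $ub = (u \op b)u$, whence
$$u\,b_1 \cdots b_r = (u \op b_1) \cdots (u \op b_r)\,u.$$
So \emph{any finite family in~$M$ has a common left multiple}, and every element of~$G$ can be written $u^{-1}v$ with $u, v$ in~$M$.

Put $\sq(a) = a \op a$. The map~$\sq$ commutes with the action of~$M$, and the relation $aa = \sq(a)a$ shows that $a$ and $\sq(a)$ are equal in~$G$. If $S$ is a rack, then $G$ acts on~$S$. In that case $\sq(a) \op b = a \op b$ holds, and $\sq$ is bijective, with inverse $a \mapsto a^{-1} \op a$.

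The enveloping rack~$R_S$ is the rack presented by the multiplication table of~$S$. Considering homomorphisms to groups equipped with conjugation shows that $\rho$ induces an isomorphism $G_S \cong G_{R_S}$. The elements $\gamma \op \rho(a)$ with $\gamma \in G$ and $a \in S$ form a subrack containing~$\rho(S)$, so they exhaust~$R_S$. Writing $\gamma = u^{-1}v$, we obtain:
\begin{equation}
\label{E:Cofinal}
\text{for every $r \in R_S$, there is $u \in M$ with $u \op r \in \rho(S)$.}
\end{equation}

\begin{defi}
\label{D:Near}
Write $a \approx b$ if $u \op \sq^j(a) = u \op \sq^j(b)$ holds for some $u \in M$ and $j \ge 0$. We call~$S$ a \emph{near-rack} if $(a \op a) \op b \approx a \op b$ holds for all $a, b$ in~$S$.
\end{defi}

An equality $u \op \sq^j(a) = u \op \sq^j(b)$ persists when $j$ is increased and when $u$ is replaced with a left multiple. Hence $\approx$ is an equivalence relation. Clearly $a \approx b$ implies $\rho(a) = \rho(b)$.

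\begin{prop}
\label{P:Kernel}
In a near-rack, $\rho(a) = \rho(b)$ implies $a \approx b$.
\end{prop}

\begin{proof}
We show that $\approx$ is a congruence and that the quotient embeds in a rack. As $ua$ is a left multiple of~$u$, the relations $b \approx b'$ and $a \op b \approx a \op b'$ are equivalent. Next, assume $u \op \sq^j(a) = u \op \sq^j(a')$. Then $u$ sends $\sq^j(a) \op b$ and $\sq^j(a') \op b$ to the same element, so the hypothesis gives
$$a \op b \approx \sq^j(a) \op b \approx \sq^j(a') \op b \approx a' \op b.$$
Thus $Y = S/{\approx}$ is a shelf whose left translations~$\tau_y$ are injective. The map~$\sq$ is injective on~$Y$ by the definition of~$\approx$.

Let $\overline M$ be the monoid of self-maps of~$Y$ generated by the~$\tau_y$. It is left-cancellative and has common left multiples. It is also right-cancellative. Indeed, evaluating an equality $p\tau_y = q\tau_y$ at~$y$ gives $\sq(p(y)) = \sq(q(y))$, so $p(y)$ and~$q(y)$ are one element~$z$. Then we have $\tau_z p = p\tau_y = q\tau_y = \tau_z q$, whence $p = q$.

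By Ore's theorem, $\overline M$ embeds in a group~$\Gamma$ of left fractions. Let $Y' = \Gamma \times_{\overline M} Y$ be the $\Gamma$-set of fractions~$p^{-1}y$. Two elements of~$Y$ become equal in~$Y'$ only if some~$p$ in~$\overline M$ identifies them, so $Y$ embeds in~$Y'$. The formula $\varepsilon(\gamma, y) = \gamma\tau_y\gamma^{-1}$ defines a map $Y' \to \Gamma$ that is equivariant for conjugation. Hence $r \op r' = \varepsilon(r)r'$ is a rack operation on~$Y'$, and it extends the operation of~$Y$.
\end{proof}

Shelves obeying $(x \op x) \op y = x \op y$ are near-racks. So are finite shelves, by the following form of Lebed's retraction argument~\cite{Leb}. Choose $u \in M$ such that the subshelf $T = u \op S$ has minimal size. For $c \in T$, the subset $c \op T = cu \op S$ of~$T$ must be all of~$T$. So $T$ is a rack, and $u$ sends $\sq(a) \op b$ and $a \op b$ to the same element.

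Now let $S$ be generated by~$g$, and define~$g_j$ as in Theorem~A. The \emph{period}~$m$ of~$S$ is~$0$ if the~$g_j$ are pairwise distinct, and is the eventual period of~$(g_j)$ otherwise. Let $C_m$ be the \emph{cyclic rack} $\Z/m\Z$, with $x \op y = y + 1$.

\begin{prop}
\label{P:Mono}
A monogenerated shelf of period~$m$ is a near-rack, and its enveloping rack is~$C_m$, with $\rho(g) = 0$.
\end{prop}

\begin{proof}
We start from a classical absorption property, see~\cite{Deh00}: for each $a \in S$, we have $a \op g_j = g_{j+1}$ for $j$ large enough. This is true for $a = g$, and it passes from $a$ and~$b$ to $a \op b$ because, for $j$ large,
$$(a \op b) \op g_{j+1} = (a \op b) \op (a \op g_j) = a \op (b \op g_j) = g_{j+2}.$$
We also have $\sq(g_j) = g^j \op \sq(g) = g_{j+1}$. Hence, for each $u \in M$,
\begin{equation}
\label{E:Absorb}
\sq^j(u \op g) = u \op g_j = g_{j + |u|} \quad\text{for $j$ large enough.}
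\end{equation}
Every element of~$S$ has the form $u \op g$. Applying~\eqref{E:Absorb} to~$wu$ and~$wv$ for $w \in M$, we see that $u \op g \approx v \op g$ is equivalent to $|u| \equiv |v| \pmod m$. In particular, $S$ is a near-rack.

All elements of~$S$ are equal to~$g$ in~$G$. So $R_S$ is a single orbit under the powers of~$g$, and all its left translations equal that of~$g$. By Proposition~\ref{P:Kernel}, we have $\rho(g_i) = \rho(g_j)$ exactly for $i \equiv j \pmod m$. Hence $R_S$ is~$C_m$.
\end{proof}

\section{Rack homology with coefficients}
\label{S:Basics}

Let $Y$ be a left $M$-set. Following~\cite{FRS95}, let $\B(S;Y)$ be the cubical complex with one $k$-cube for each $(\xx;y) = (x_1,\dots,x_k;y)$ in $S^k \times Y$, and with faces
\begin{align*}
d_i^0(\xx;y) &= (x_1,\dots,x_{i-1},x_{i+1},\dots,x_k;\,y),\\
d_i^1(\xx;y) &= (x_1,\dots,x_{i-1},x_i \op x_{i+1},\dots,x_i \op x_k;\,x_i y).
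\end{align*}
The rack space~$\B S$ corresponds to a one-point set~$Y$. Its $2$-skeleton is the presentation complex of~$G$, and its universal cover is $\B(S;G)$.

For a left $\Z M$-module~$V$, the same formulas define a chain complex
$$C_k(S;V) = \Z S^k \otimes V, \qquad \partial = \sum\nolimits_{i=1}^k (-1)^{i-1}(d_i^1 - d_i^0),$$
with homology $H_*(S;V)$. It is an exact functor of~$V$, and it is the cellular complex of $\B(S;Y)$ when $V = \Z Y$. Tensor products of modules carry the diagonal action. The trivial module~$\Z$ gives the usual rack complex. A $\Lambda$-valued $k$-cochain is a map $\phi : S^k \to \Lambda$, and its coboundary is $\phi \circ \partial$.

With trivial coefficients, the last two faces of a tuple cancel. Viewing the last entry as a coefficient, we get
\begin{equation}
\label{E:Shift}
H_{k+1}(S;\Z) \cong H_k(S;\Z S) \quad\text{for } k \ge 0.
\end{equation}

We shall use two chain homotopies. The first one is well known~\cite{EG,Leb}. Call a module \emph{negligible} if each of its elements is killed by some element of~$M$.

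\begin{lemm}
\label{L:Translate}
For $u \in M$, the map $\theta_u(\xx;v) = (u \op x_1,\dots,u \op x_k;uv)$ is chain homotopic to the identity of $C_*(S;V)$. Consequently, an injective map of modules with negligible cokernel induces an isomorphism on $H_*(S;-)$.
\end{lemm}

\begin{proof}
For $a \in S$, the map $\eta(\xx;v) = (a,\xx;v)$ satisfies $\partial\eta + \eta\partial = \theta_a - \id$, and $\theta_u$ is a composite of maps~$\theta_a$. If $V$ is negligible, the existence of common left multiples shows that each chain is killed by some~$\theta_u$, so $H_*(S;V)$ is zero. The long exact sequence gives the last claim.
\end{proof}

The second homotopy repeats an entry, a familiar device in quandle homology.

\begin{lemm}
\label{L:Square}
For every module~$V$, the formula $T(y \otimes v) = \sq(y) \otimes yv$ defines an endomorphism of the module $\Z S \otimes V$. It induces the identity on $H_*(S;\Z S \otimes V)$.
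\end{lemm}

\begin{proof}
The map~$T$ is $M$-linear because of $a \op \sq(y) = \sq(a \op y)$ and $ay = (a \op y)a$. In degree~$k$, put $\eta(\xx;y \otimes v) = (-1)^k(\xx,y;y \otimes v)$. In $\partial\eta(\xx;y \otimes v)$, the faces of index at most~$k$ add up to $-\eta\partial(\xx;y \otimes v)$. Those of index $k+1$ give $(\xx;\sq(y) \otimes yv) - (\xx;y \otimes v)$. Thus we have $\partial\eta + \eta\partial = T - \id$.
\end{proof}

\section{Comparison with the enveloping rack}
\label{S:Comparison}

In this section, $S$ is a near-rack. We put $R = R_S$ and $S' = \rho(S)$, and we let $K$ be the kernel of $\Z S \to \Z S'$. The following result, together with Section~\ref{S:Shelves}, gives Theorem~B(i).

\begin{prop}
\label{P:Comparison}
For every $\Z G$-module~$L$, the map $H_*(S;L) \to H_*(R;L)$ is an isomorphism, and $\B S \to \B R$ is a homotopy equivalence.
\end{prop}

We shall replace the entries of a tuple with their images in~$S'$ one at a time, starting from the right. The next lemma shows that no such step changes the homology.

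\begin{lemm}
\label{L:Acyclic}
For $q \ge 0$ and every $\Z G$-module~$L$, we have $H_*(S;K \otimes \Z S'^q \otimes L) = 0$.
\end{lemm}

\begin{proof}
Put $V = \Z R^q \otimes L$, which is a $\Z G$-module. By~\eqref{E:Cofinal}, the inclusion of $K \otimes \Z S'^q \otimes L$ in $K \otimes V$ has negligible cokernel. So, by Lemma~\ref{L:Translate}, it suffices to prove $H_*(S;K \otimes V) = 0$.

The formula of Lemma~\ref{L:Square} defines compatible endomorphisms~$T$ of the modules
$$\Z S \otimes V \longrightarrow \Z S' \otimes V \subseteq \Z R \otimes V,$$
and hence an endomorphism of $K \otimes V$. On $\Z R \otimes V$, the map~$T$ is bijective, as $\sq$ is bijective on~$R$ and $V$ is a $\Z G$-module. The inclusion of $\Z S' \otimes V$ has negligible cokernel, so $T$ is bijective on $H_*(S;\Z S' \otimes V)$. It is the identity on $H_*(S;\Z S \otimes V)$ by Lemma~\ref{L:Square}. By the five lemma, $T$ is bijective on $H_*(S;K \otimes V)$.

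Now $K \otimes V$ is spanned by the elements $(a - b) \otimes v$ with $\rho(a) = \rho(b)$. For such $a$ and~$b$, the elements $\sq^i(a)$ and $\sq^i(b)$ are all equal to~$a$ in~$G$, whence
$$T^j((a - b) \otimes v) = (\sq^j(a) - \sq^j(b)) \otimes a^j v.$$
By Proposition~\ref{P:Kernel}, this is killed by some element of~$M$ when $j$ is large. Therefore each chain of $C_*(S;K \otimes V)$ is killed by some composite $\theta_u T^j$. Such composites are bijective on homology, so the homology is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Comparison}]
For $q \ge 0$, let $Q^q$ be the quotient of $C_*(S;L)$ obtained by applying~$\rho$ to the last~$q$ entries of each tuple, or to all entries in degree $k \le q$. Thus we have $Q^q_k = \Z S^{k-q} \otimes \Z S'^q \otimes L$ for $k \ge q$. The face maps descend to~$Q^q$, because an entry acts only on the entries to its right and on~$L$, and its action on $S'$ and~$L$ depends only on its image under~$\rho$.

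The kernel of $Q^q \to Q^{q+1}$ is zero in degree at most~$q$. In degree $k > q$, it is
$$\Z S^{k-q-1} \otimes K \otimes \Z S'^q \otimes L.$$
For $i \ge k - q$, the faces $d_i^0$ and~$d_i^1$ of~$Q^q$ depend on~$x_{k-q}$ only through $\rho(x_{k-q})$. Indeed, this entry is deleted if $i = k-q$, and it becomes one of the last~$q$ entries if $i > k-q$. So these faces vanish on the kernel. The remaining faces identify the kernel with a shift of $C_*(S;K \otimes \Z S'^q \otimes L)$, which is acyclic by Lemma~\ref{L:Acyclic}. As $Q^0$ is $C_*(S;L)$ and $Q^q$ agrees with $C_*(S';L)$ up to degree~$q$, we obtain $H_*(S;L) \cong H_*(S';L)$.

For $a \in S'$, the map~$\theta_a$ on $C_*(R;L)$ and its homotopy to the identity preserve $C_*(S';L)$. By~\eqref{E:Cofinal}, each chain of the quotient complex is killed by a composite of such maps. So this quotient is acyclic, and we get $H_*(S';L) \cong H_*(R;L)$.

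Finally, $\B S \to \B R$ is an isomorphism on fundamental groups. The case $L = \Z G$ shows that it is a homology isomorphism on universal covers, and Whitehead's theorem applies.
\end{proof}

\section{Cocycles for monogenerated shelves}
\label{S:Mono}

By Propositions~\ref{P:Mono} and~\ref{P:Comparison}, it remains to study the cyclic racks. Their integral homology is known~\cite{Leb,LS}, and so are the homotopy types for $m = 0, 1$~\cite{FRS07}. The proof below recovers these facts along the way. It uses the monoid structure of Clauwens~\cite{Cla}, and a $2$-cycle that corresponds to the trace operation of~\cite{LS}. For $m \ge 1$, define~$\chi_k$ on~$C_m$ as in Theorem~A, with $h = \id$.

\begin{prop}
\label{P:Cyclic}
We have $\B C_0 \simeq \Sph^1$. For $m \ge 1$, we have $\B C_m \simeq \Omega\Sph^2$, and $\chi_k$ is a cocycle that induces an isomorphism $H_k(C_m;\Z) \to \Z$.
\end{prop}

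\begin{proof}
The group~$G$ is infinite cyclic, generated by the common image~$t$ of the elements of~$C_m$. Let $E = \B(C_m;G)$ be the universal cover. The product of cubes
$$(\xx;\gamma) \cdot (y_1,\dots,y_l;\gamma') = (\xx,\gamma \op y_1,\dots,\gamma \op y_l;\gamma\gamma')$$
is associative and compatible with the faces. So $E$ is a topological monoid, and its cellular complex is a differential graded ring. Deck transformations are right multiplications by vertices. As $E$ is connected, they are homotopic to the identity. For $d \ge 1$, the quotient $E/\langle t^d \rangle$ is homotopy equivalent to the mapping torus of~$t^d$, whence
\begin{equation}
\label{E:Torus}
E/\langle t^d \rangle \simeq \Sph^1 \times E.
\end{equation}
In particular, we have $H_{k+1}(C_m;\Z) \cong H_{k+1}(E) \oplus H_k(E)$. On the other hand, $C_m$ is $G/\langle t^m \rangle$ as a $G$-set, so \eqref{E:Shift} gives
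\begin{equation}
\label{E:Recursion}
H_{k+1}(C_m;\Z) \cong H_k(E/\langle t^m \rangle).
\end{equation}

For $m = 0$, we obtain $H_{k+1}(E) \oplus H_k(E) \cong H_k(E)$. Starting from $H_0(E) = \Z$, induction shows that $E$ is acyclic. Hence $E$ is contractible, and we have $\B C_0 \simeq \Sph^1$.

Assume now $m \ge 1$. Then \eqref{E:Torus} and~\eqref{E:Recursion} give $H_{k+1}(C_m;\Z) \cong H_k(C_m;\Z)$, so all these groups are isomorphic to~$\Z$. By induction, $H_k(E)$ is~$\Z$ for $k$ even and is zero for $k$ odd.

For $\xx \in C_m^{k+1}$ and $\epsilon \in \{0,1\}$, the tuples $d^\epsilon_{2i-1}\xx$ and $d^\epsilon_{2i}\xx$ can differ only in position $2i-1$, which $\chi_k$ ignores. So the terms of $\chi_k(\partial\xx)$ cancel in pairs. If $k$ is even, the index $k+1$ is left over, and its two faces coincide. Thus $\chi_k$ is a cocycle.

Consider the $2$-chain $z = \sum_{b=0}^{m-1}(0,b;t^b)$ of~$E$. It is a cycle, since the sum
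$$\partial z = \sum_{b=0}^{m-1}\big((b+1;t^{b+1}) - (b;t^b) - (0;t^{b+1}) + (0;t^b)\big)$$
telescopes to zero. The terms of~$z^j$ are indexed by $b_1,\dots,b_j \in \{0,\dots,m-1\}$, and their entries in even positions are $b_1$, $b_1 + b_2$, \dots, $b_1 + \dots + b_j$. Exactly one term has all these entries zero in~$C_m$. So $\chi_{2j}$ takes the value~$1$ on the projection of~$z^j$ to~$\B C_m$. Similarly, $z^j \cdot (0;1)$ projects to a cycle on which $\chi_{2j+1}$ takes the value~$1$. This proves the claim about~$\chi_k$, and it shows that $z^j$ generates $H_{2j}(E)$.

By the Hurewicz theorem, $z$ is represented by a map $\Sph^2 \to E$ that sends the base point to the unit. Extend it to a monoid map $J\Sph^2 \to E$, where $J\Sph^2 \simeq \Omega\Sph^3$ is the James construction~\cite{Jam}. The homology ring of~$J\Sph^2$ is polynomial on the class of~$\Sph^2$, so this map is a homology isomorphism. Both spaces are simply connected, whence $E \simeq \Omega\Sph^3$. By~\eqref{E:Torus} and the Hopf fibration, we conclude $\B C_m \simeq \Sph^1 \times \Omega\Sph^3 \simeq \Omega\Sph^2$.
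\end{proof}

\begin{proof}[Proof of Theorem~A{\rm(i)} and~{\rm(ii)}]
The map~$h$ is $\rho : S \to C_m$, and it is unique because $g$ generates~$S$. It induces a homotopy equivalence $\B S \to \B C_m$, so Proposition~\ref{P:Cyclic} gives the homotopy type. As the integral homology is free, we have $H^k(S;\Lambda) \cong \operatorname{Hom}(H_k(S;\Z),\Lambda)$. This group is zero for $m = 0$ and $k \ge 2$. For $m \ge 1$, the map $\lambda \mapsto [\lambda\chi_k]$ is an isomorphism from~$\Lambda$ onto it.
\end{proof}

\begin{rema}
Let $L$ be a module over $\Z G = \Z[t^{\pm1}]$. For $m \ge 1$, the product decomposition above shows that $H_k(S;L)$ is the cokernel of $t - 1$ on~$L$ for $k$ even, and its kernel for $k$ odd. For $m = 0$, the same holds for $k \le 1$, and the higher groups vanish.
\end{rema}

\section{Bases for Laver tables}
\label{S:Laver}

The Laver table~$A_n$ is the unique shelf on $\{1,\dots,2^n\}$ with $x \op 1 \equiv x + 1 \pmod{2^n}$. It is generated by~$1$. Theorem~A(iii) is trivial for $n = 0$, so we assume $n \ge 1$, and we put $e = 2^n$ and $N = 2^n - 1$. We use the following standard facts, see \cite[Section~1]{DL}:
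\begin{equation}
\label{E:Laver}
e \op y = y, \qquad x \op e = e, \qquad N \op y = e, \qquad x < x \op y \text{ for } x \ne e.
\end{equation}
The first one forces $m = 1$, so $\chi_k$ is the constant cocycle.

We write tuples as words. Let $\NN$ be the set of all words $N^r e^s$ with $r, s \ge 0$, and let $r(p)$ be the number of letters~$N$ at the beginning of a word~$p$. Define
$$I_j = \{\, p \in A_n^j \mid p \notin \NN \text{ and $r(p)$ is even, or } p \in \NN \text{ and $r(p)$ is odd} \,\}.$$
For $p \in A_n^{k-1}$ and $\xx \in A_n^k$, let $\phi_p(\xx)$ be the coefficient of~$p$ in~$\partial\xx$. Thus $\phi_p$ is the coboundary of the indicator function of~$p$.

\begin{prop}
\label{P:Basis}
For $k \ge 1$, the constant cocycle and the~$\phi_p$ with $p \in I_{k-1}$ form a basis of $Z^k(A_n;\Z)$. All the~$\phi_p$ take their values in $\{0,\pm1\}$.
\end{prop}

\begin{proof}
For $j \ge 1$, the set~$A_n^j$ is the disjoint union of $I_j$, $NI_{j-1}$, and~$\{e^j\}$, and $I_0$ is empty. By Theorem~A(ii), the ranks~$b_j$ of the groups $B^j(A_n;\Z)$ satisfy $b_{j+1} + b_j + 1 = 2^{nj}$, with $b_1 = 0$. Hence we have $b_k = |I_{k-1}|$.

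We claim that the matrix $(\phi_p(Nq))$, with $p, q \in I_{k-1}$, is triangular with diagonal entries~$-1$. For every word~$w$, we have $\partial(Nw) = e^{|w|} - w - N\partial w$. Modulo the span of~$\NN$, this gives $\partial(NNw) \equiv NN\partial w$. So, for $q = N^r w \notin \NN$ with $r = r(q)$ even, we find
$$\partial(Nq) \equiv -q - N^{r+1}\partial w.$$
For $q = N^r e^s$ with $r$ odd, a direct computation gives
$$\partial(Nq) = -q + \sum\nolimits_{i=0}^{r-1}(-1)^i N^i e^{r+s-i}.$$
The claim follows on listing first the words outside~$\NN$, by increasing~$r$, and then the words of~$\NN$, by decreasing~$r$. Thus the~$\phi_p$ with $p \in I_{k-1}$ are a basis of a direct summand of the group of cochains. This summand lies in $B^k(A_n;\Z)$ and has the same rank, so the two are equal. Theorem~A(ii) gives the first assertion.

Now fix $p$ and~$\xx$, and put $D_\epsilon = \{i \mid d_i^\epsilon\xx = p\}$ for $\epsilon = 0, 1$. Then
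$$\phi_p(\xx) = \sum\nolimits_{i \in D_1}(-1)^{i-1} - \sum\nolimits_{i \in D_0}(-1)^{i-1}.$$
The set~$D_0$ is an interval on which $x_i$ is constant, so the second sum lies in $\{0,\pm1\}$. We may therefore assume $D_1 \ne \emptyset$. Let $l$ be the largest element of $D_0 \cup D_1$.

If $i \in D_1$ and $i < l$, then the $i$th entry of~$p$ is both $x_i \op x_{i+1}$ and~$x_i$. By~\eqref{E:Laver}, this forces $x_i = e$, whence $i \in D_0$. If such an~$i$ exists, all entries indexed by~$D_0$ are equal to~$e$. We then have $D_0 \subseteq D_1 \subseteq D_0 \cup \{l\}$, so $|\phi_p(\xx)| \le 1$.

Otherwise, $D_1$ is~$\{l\}$, and we are done if $D_0 \subseteq \{l\}$. If $D_0$ contains some $j < l$, comparing the entries of $d_j^0\xx$ and $d_l^1\xx$ gives $x_j = \dots = x_l$, whence $l \in D_0$. Then $\phi_p(\xx)$ is an alternating sum of signs over the interval $D_0 \setminus \{l\}$, so it lies in $\{0,\pm1\}$.
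\end{proof}

A $\{0,1\}$-valued basis exists for $k = 1$, where the cocycles are constant, and for $k = 2$ by \cite[Theorem~A]{DL}. The next result completes the proof of Theorem~A. It extends the argument given in~\cite{DL} for $n = 1$ and $k = 3$.

\begin{prop}
For $n \ge 1$ and $k \ge 3$, the $\{0,1\}$-valued cocycles do not generate $Z^k(A_n;\Z)$.
\end{prop}

\begin{proof}
Put $p = e^{k-3}NeN$ and $q = e^{k-2}NN$. By~\eqref{E:Laver}, we have
$$\partial p = -\partial q = (-1)^{k-3}(e^{k-1} - e^{k-2}N), \qquad \partial(e^k) = 0.$$
Every cocycle~$\phi$ is a constant plus a coboundary, so it satisfies $\phi(p) + \phi(q) = 2\phi(e^k)$. If $\phi$ is $\{0,1\}$-valued, this implies $\phi(p) = \phi(e^k)$. As $\partial p$ is not zero, some coboundary violates this linear relation.
\end{proof}

Theorem~A also applies to the subshelf~$A_\infty$ of $\varprojlim A_n$ generated by $(1,1,\dots)$, where the projections are the reductions modulo~$2^n$. Let $\pi_n$ be the period of the row of~$1$ in~$A_n$. It is a power of~$2$, and $1 \op y = 2^n$ is equivalent to $\pi_n \mid y$. Laver~\cite{Lav} deduced from a large cardinal axiom that $\pi_n$ is unbounded.

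\begin{coro}
The space~$\B A_\infty$ is homotopy equivalent to~$\Sph^1$ if $\pi_n$ is unbounded, and to~$\Omega\Sph^2$ otherwise.
\end{coro}

\begin{proof}
In~$A_n$, the sequence~$(g_j)$ is eventually constant. By absorption, its limit is fixed by all left translations, so it is~$2^n$. Hence $A_\infty$ has nonzero period if and only if some~$j$ satisfies $g_j = 2^n$ in every~$A_n$.

If $\pi_n \le 2^d$ holds for all~$n$ and we have $g_i = 2^d$ in~$A_d$, then $j = i + 1$ has this property. Conversely, let $j \ge 1$ be minimal with this property, and choose~$d$ with $g_{j-1} \ne 2^d$ in~$A_d$. For $n \ge d$, the value of~$g_{j-1}$ in~$A_n$ is divisible by~$\pi_n$ but not by~$2^d$, whence $\pi_n < 2^d$.
\end{proof}

\section{Shelves with several generators}
\label{S:Several}

We first prove Theorem~B(ii). Let $F$ be the free shelf on~$X$, let $M = M_F$, and let $M_j$ be the set of elements of length~$j$ in~$M$. In view of~\eqref{E:Shift}, we need to understand the module~$\Z F$.

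\begin{lemm}
\label{L:Free}
The map $\nu : M \times X \to F$ given by $\nu(u,x) = u \op x$ is an isomorphism of $M$-sets.
\end{lemm}

\begin{proof}
For $p, q$ in $M \times X$, put $p \op q = \nu(p)q$, where $M$ acts on the first factor. We have $\nu(p \op q) = \nu(p) \op \nu(q)$, and the relations of~$M$ give~\eqref{E:LD}. Let $\iota : F \to M \times X$ be the homomorphism with $\iota(x) = (1,x)$ for $x \in X$. Then $\nu\iota$ is the identity, whence $\iota(a \op b) = a\,\iota(b)$. So $\iota$ is $M$-equivariant, and $\iota\nu$ is the identity as well.
\end{proof}

To compute $H_*(F;\Z M)$, we use positive braids. For racks, the link between braid homology and rack spaces is explained in~\cite{RW}. The positive braid monoid~$B_n^+$ acts on the right on~$F^n$ by
$$\xx \cdot \sigma_i = (x_1,\dots,x_{i-1},\,x_i \op x_{i+1},\,x_i,\,x_{i+2},\dots,x_n).$$
We recall Dehornoy's argument~\cite{Deh94,Deh00} that this action is free. Let $\sh$ be the endomorphism $\sigma_i \mapsto \sigma_{i+1}$ of the braid group~$B_\infty$. The operation $a \op b = a \sh(b)\sigma_1 \sh(a)^{-1}$ makes $B_\infty$ a shelf. Choose a homomorphism $f : F \to B_\infty$, and put
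$$\Pi(\xx) = f(x_1)\sh(f(x_2)) \cdots \sh^{n-1}(f(x_n)).$$
Then we have $\Pi(\xx \cdot \sigma_i) = \Pi(\xx)\sigma_i$. As $B_n^+$ embeds in~$B_\infty$~\cite{Gar}, the equality $\xx \cdot \beta = \xx \cdot \beta'$ implies $\beta = \beta'$.

We also need Squier's resolution~\cite{Squ}. For $J \subseteq \{1,\dots,n-1\}$, let $B_J^+$ and~$W_J$ be the corresponding parabolic submonoid of~$B_n^+$ and subgroup of the symmetric group. The trivial module~$\Z$ has a free resolution by left $\Z B_J^+$-modules, with one generator~$[U]$ of degree~$|U|$ for each $U \subseteq J$, and with
\begin{equation}
\label{E:Squier}
\partial[U] = \sum_{j \in U}(-1)^{\#\{i \in U \mid i < j\}} \sum_w (-1)^{|w|}\, w\,[U \setminus \{j\}].
\end{equation}
Here $w$ ranges over the positive lifts of the minimal length representatives of the cosets in $W_U/W_{U \setminus \{j\}}$.

\begin{lemm}
\label{L:Koszul}
For $n \ge 1$, the groups $K_k = \Z[F^k \times M_{n-k}]$, $0 \le k \le n$, with the differential $\partial^1 = \sum_i (-1)^{i-1}d_i^1$, form an acyclic complex.
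\end{lemm}

\begin{proof}
Put $V = \Z F^n$, and let $P_k$ be the submonoid of~$B_n^+$ generated by the~$\sigma_j$ with $k < j < n$. The presentation of~$M$ gives $V \otimes_{\Z P_k} \Z = K_k$.

The groups $\Tor_*^{\Z P_k}(V,\Z)$ are the homology groups of the category whose objects are the elements of~$F^n$ and whose arrows are $\xx \to \xx \cdot \beta$ with $\beta \in P_k$. This category is a poset, since the action is free. Each of its components is directed, hence contractible, since $P_k$ has common right multiples~\cite{Gar}. So the higher $\Tor$ groups vanish.

Let $D$ be the tensor product of~$V$ with Squier's resolution for $B_n^+ = P_0$. Its homology is~$K_0$, in degree zero. Filter~$D$ by the least positive integer~$k$ that is not in~$U$, so that $1 \le k \le n$. The sets~$U$ of filtration~$k$ are the sets $\{1,\dots,k-1\} \cup U'$ with $U' \subseteq \{k+1,\dots,n-1\}$. By~\eqref{E:Squier}, the $k$th graded piece is the tensor product of~$V$ with Squier's resolution for~$P_k$, up to a sign and a shift by~$k-1$. Its homology is therefore~$K_k$, in degree~$k-1$.

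The connecting map $K_k \to K_{k-1}$ comes from the term $j = k-1$ in $\partial[\{1,\dots,k-1\}]$. The coset representatives in this term are $\sigma_i\sigma_{i+1}\cdots\sigma_{k-1}$ for $1 \le i \le k$, of length $k-i$, and they induce the maps~$d_i^1$. So the connecting map is~$\pm\partial^1$, and the complex $K_n \to \dots \to K_1$ computes the homology of~$D$. It is thus exact except at~$K_1$, where its homology is identified with~$K_0$ by the natural projection. This projection is~$d_1^1$.
\end{proof}

\begin{proof}[Proof of Theorem~B{\rm(ii)}]
Filter $C_*(F;\Z M)$ by giving $(x_1,\dots,x_k;u)$ the weight $k + |u|$. The faces~$d_i^1$ preserve the weight, and the faces~$d_i^0$ lower it. The graded piece of weight zero is~$\Z$, and the others are acyclic by Lemma~\ref{L:Koszul}. Hence $H_*(F;\Z M)$ is~$\Z$, in degree zero. By~\eqref{E:Shift} and Lemma~\ref{L:Free}, we have $H_{k+1}(F;\Z) \cong H_k(F;\Z M) \otimes \Z X$, which gives the result. The case of the free rack is \cite[Theorem~5.13]{FRS07}.
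\end{proof}

We turn to the counterexample. It uses Dehornoy's shelf~$\mathcal I$ of injections of $\{1,2,\dots\}$ into itself~\cite{Deh00}. There, $f \op f'$ equals $ff'f^{-1}$ on the image of~$f$, and it is the identity elsewhere. Thus we have $ff' = (f \op f')f$.

\begin{proof}[Proof of Theorem~B{\rm(iii)}]
Let $\mathcal P$ be the set of two-element subsets of $\{1,2,\dots\}$. Extend the operation of~$\mathcal I$ to $\mathcal I \sqcup \mathcal P$ by
$$f \op p = f(p), \qquad p \op y = y \qquad (f \in \mathcal I,\ p \in \mathcal P,\ y \in \mathcal I \sqcup \mathcal P).$$
The law~\eqref{E:LD} is immediate if $x$ or~$y$ lies in~$\mathcal P$. For $x, y \in \mathcal I$ and $z \in \mathcal P$, it follows from $ff' = (f \op f')f$. So we have a shelf.

Define $\phi(f,p) \in \Z/2\Z$ to be~$1$ if $f$ reverses the order of the two elements of~$p$, and $0$ otherwise. Let $\phi$ vanish outside $\mathcal I \times \mathcal P$. We check the cocycle condition
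$$\phi(x \op y, x \op z) + \phi(x,z) = \phi(x, y \op z) + \phi(y,z).$$
For $z \in \mathcal I$, all terms vanish. Assume $z \in \mathcal P$. For $x \in \mathcal P$, both sides equal $\phi(y,z)$, and, for $y \in \mathcal P$, both equal $\phi(x,z)$. For $x, y \in \mathcal I$, both sides record whether the injection $xy = (x \op y)x$ reverses~$z$.

Let $S$ be the subshelf generated by the shift $s : i \mapsto i+1$ and by $p = \{1,2\}$. Put $f = (s \op s) \op s$. The injection $s \op s$ fixes~$1$ and shifts all other integers, so we have $f(1) = 3$ and $f(2) = 2$. Thus $f$ and~$s$ both send~$p$ to $\{2,3\}$, and only~$f$ reverses the order. Hence $\zeta = (f,p) - (s,p)$ is a cycle with $\phi(\zeta) = 1$, and its class in $H_2(S;\Z)$ is not zero.

In~$R_S$, put $a = \rho(s)$, and choose~$c$ with $a \op c = \rho(p)$. We have $\rho(f) = \sq(a) \op a = a \op a$, so the image of~$\zeta$ is
$$(a \op a, a \op c) - (a, a \op c) = \partial(a,a,c),$$
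which is a boundary.
\end{proof}

Two questions are left open. The near-rack property passes to quotients, so the above example shows that a free shelf of rank at least two is not a near-rack. For these shelves we have computed the (co)homology with constant coefficients, but we have not decided whether the rack space is homotopy equivalent to a wedge of circles. More generally, we do not have an algebraic characterization of the shelves for which $\B S \to \B R_S$ is a homotopy equivalence.

\end{document}
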